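\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathcal{NP}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\def\problem#1#2#3{\medskip\noindent{\bf Problem} \textsc{#1}:\par\medskip
\noindent\begin{tabular}{@{}lp{10cm}}
{\bf Instance:} & #2\\ {\bf Question:} & #3
\end{tabular}\par\bigskip}

\title{The frontier of polynomial computations for amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
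We study the problem of Einsiedler and Lind of deciding whether the amoeba of a
complex variety contains the origin, in general dimension. The problem is
$\exists\R$-complete, already for one quadric. Our main results determine the
distance from the amoeba at which it becomes tractable. For a polynomial of bounded
degree with $t$ terms, the transition from $\NP$-hardness to polynomial time occurs
at $\ell_1$-distance $\log t\pm O(1)$. For linear subspaces of $\C^n$ it occurs at
$\ell_\infty$-distance $(\frac14+o(1))\log n$. For any fixed number of equations,
logarithmic distance suffices for a randomized polynomial time algorithm. We also
show that connectivity of quadratic tropical prevarieties is PSPACE-complete.
\end{abstract}

\maketitle

\section{Introduction}

The amoeba of a variety in $(\C^*)^n$ is its image under the coordinatewise
logarithm of the absolute value. Amoebas were introduced by Gel'fand, Kapranov and
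Zelevinsky \cite{gkz}, and they connect complex algebraic geometry with tropical
geometry (see the survey \cite{mikhalkin}). The most basic algorithmic task is to
decide whether an amoeba contains a given point. Einsiedler and Lind asked for an
efficient test, motivated by dynamical systems, and Theobald \cite[Section~5]{theobald}
recorded the complexity of this problem in general dimension as open.

In fixed dimension, membership can be decided in time polynomial in the degree
\cite{theobald02}. With binary exponents it is $\NP$-hard in one variable
\cite{plaisted}, and it always lies in PSPACE \cite{aknr}. Most work has therefore
concerned approximation. The schemes of Purbhoo \cite{purbhoo} and of Theobald and
de Wolff \cite{tdw} converge to the amoeba, but their cost bounds are not polynomial
in the dimension. For a polynomial with $t$ terms, Avenda\~no, Kogan, Nisse and Rojas
\cite{aknr} approximate the amoeba by a tropical hypersurface, and Anthony, Grant,
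Gritzmann and Rojas \cite{aggr} develop algorithms based on it. The error guarantees
there grow at least linearly with $t$. We are not aware of earlier results showing
that an unbounded error is unavoidable for hypersurfaces or linear spaces.

Here we ask how accurately \emph{any} polynomial time algorithm can locate an amoeba.
We consider the task of distinguishing a point of the amoeba from a point at distance
more than $\rho$ from it. Roughly, the answer is that the borderline lies at
logarithmic $\rho$. For hypersurfaces of bounded degree we find it up to an additive
constant. Above it the tropical test, whether one term dominates all others, decides
the problem. Just below it the problem is $\NP$-hard. For linear subspaces we find the
borderline up to a factor $1+o(1)$. For a fixed number of equations of bounded degree
we find it up to a constant factor, and a randomized algorithm handles arbitrary degrees.
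The latter results are Archimedean counterparts of Theobald's algorithms for a fixed
number of tropical hypersurfaces. The precise statements are
Theorems~\ref{th:exact}--\ref{th:fixed}.

Section~\ref{se:prelim} fixes notation and collects the known results that we use.
Section~\ref{se:results} states the problems and theorems, and Section~\ref{se:proofs}
proves them. Section~\ref{se:tropical} answers the question from \cite{theobald} on
the connectivity of quadratic prevarieties.

\section{Preliminaries}\label{se:prelim}

\subsection{Amoebas}
For Laurent polynomials $f_1,\dots,f_m$ let $V\subset(\C^*)^n$ be the set of their
common zeros. The \emph{amoeba} of $V$ is the closed set $\Log V$, where
$\Log z=(\log|z_1|,\dots,\log|z_n|)$. We write
\[
 \delta_p=\inf\{\|\Log z\|_p : z\in V\}\in[0,\infty]
\]
for its $\ell_p$-distance from the origin. Thus $\delta_\infty\le\delta_2\le\delta_1$.
These numbers vanish if and only if $V$ meets the torus $\T^n$, where $\T$ is the unit
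circle. Other points of $\R^n$ are moved to the origin by scaling the variables.

For $f=\sum c_\alpha z^\alpha$ put $\|f\|_1=\sum|c_\alpha|$ and
$\|f\|=\max|c_\alpha|$. Following \cite{purbhoo}, $f$ is \emph{lopsided} if
$\|f\|>\frac12\|f\|_1$. This is the Archimedean form of the tropical condition that an
extremum is attained only once. A lopsided polynomial has no zero on $\T^n$.

\subsection{Analytic tools}
The \emph{Mahler measure} $\mathfrak M(h)$ of a univariate Laurent polynomial $h\ne0$
is the geometric mean of $|h|$ on $\T$. Summing the inequalities of Akhtari and Vaaler
\cite[Theorem~1.1]{av} gives the following.

\begin{prop}\label{pr:av}
If $h$ has at most $s$ terms, then $\|h\|_1\le2^{s-1}\mathfrak M(h)$.
\end{prop}

We also use two classical theorems of Wirtinger and Lelong (see \cite{chirka}).

\begin{prop}\label{pr:lelong}
Let $W\subset\C^n$ be a closed analytic set of pure dimension $k$ with $0\in W$. The
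volume form on the regular part of $W$ is the sum of the pullbacks of the volume forms
of the coordinate spaces $\C^J$, $|J|=k$. For each $r>0$, the volume of
$\{\zeta\in W:\|\zeta\|_2<r\}$ is at least that of a ball of radius $r$ in $\C^k$.
\end{prop}

\subsection{Model of computation}
We work with Turing machines. Coefficients lie in $\Q(i)$, a polynomial is given by the
list of its terms with binary exponents, and $L$ denotes the input length. All our hard
instances have degree at most two, so the hardness results also hold in the dense
encoding of \cite{theobald}. The class $\exists\R$ consists of the problems reducible in
polynomial time to the existential theory of the reals. In a fixed number of variables
this theory is decidable in time polynomial in the degrees and the input length
\cite{bpr}.

Our reductions start from the following problems.

\begin{prop}\label{pr:hard}
\begin{enumerate}
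\item[(a)] \cite{schaefer} It is $\exists\R$-complete to decide whether the vertices of a
graph can be mapped to $\C$, not necessarily injectively, so that all edges have length one.
\item[(b)] (A form of the PCP theorem, see \cite{petrank,bot}.) There are constants
$\Delta$ and $\gamma>0$ such that, among graphs of maximum degree at most $\Delta$, it is
$\NP$-hard to distinguish the $3$-colorable ones from those in which every $3$-coloring
makes at least a fraction $\gamma$ of the edges monochromatic.
\item[(c)] \cite[Problem LO4]{gj} Given triples of distinct Boolean variables, it is
$\NP$-complete to decide whether some assignment makes exactly one variable in each
triple true.
\end{enumerate}
\end{prop}

\section{Statement of problems and main results}\label{se:results}

In both of the following problems the dimension belongs to the input.

\problem{Amoeba Membership}{$n$, $m$, Laurent polynomials $f_1,\dots,f_m$ in $n$ variables.}
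{Decide whether $0\in\Log V$.}

The second problem depends on a norm $\ell_p$ and on a function $\rho$ of the instance.
Negative values of $\rho$ are read as zero. The problem becomes easier as $\rho$ or $p$
increases.

\problem{$(p,\rho)$-Membership}{As above, with the promise that $\delta_p=0$ or $\delta_p>\rho$.}
{Decide whether $\delta_p=0$.}

\begin{thm}\label{th:exact}
\textsc{Amoeba Membership} is $\exists\R$-complete. It remains so for linear subspaces,
and for a single polynomial of degree two with rational coefficients.
\end{thm}

For linear subspaces this is a reformulation of Schaefer's theorem,
Proposition~\ref{pr:hard}(a). The next three theorems are our main results. For a single
polynomial, let $t$ be its number of terms, and let $s$ be the largest number of distinct
exponents of one variable. We have $s\le t$, and $s\le d+1$ for a polynomial of degree $d$.

\begin{thm}\label{th:hyper}
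Let $m=1$. There is an absolute constant $C$ such that $(1,\rho)$-\textsc{Membership}
\begin{enumerate}
\item[(i)] is solvable in polynomial time for $\rho=\log(ts)+\log8$;
\item[(ii)] is $\NP$-hard for $\rho=\log(ts)-C$, even for polynomials of degree two;
\item[(iii)] lies in $\NP$ whenever $\rho\ge L^{-c}$ for a constant $c$.
\end{enumerate}
In the Euclidean norm, \textup{(i)} and \textup{(iii)} persist, and \textup{(ii)} holds
with $\rho=\frac1{\sqrt2}\log t-C$.
\end{thm}

So in both norms the borderline has order $\log t$, whatever the degree and the dimension.

\begin{thm}\label{th:linear}
Let $f_1,\dots,f_m$ be homogeneous linear forms, with $m$ arbitrary. Then
$(\infty,\rho)$-\textsc{Membership}
\begin{enumerate}
\item[(i)] is solvable in polynomial time for $\rho=\frac14\log(16n\log(4n))$;
\item[(ii)] is $\NP$-hard for $\rho=(\frac14-\varepsilon)\log n$, for each fixed $\varepsilon>0$.
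\end{enumerate}
\end{thm}

For arbitrarily many quadrics no distance helps, because $\NP$-hard problems can be
encoded by systems all of whose zeros lie in $\{\pm1\}^n$. This changes when the number
of equations is fixed.

\begin{thm}\label{th:fixed}
Fix $m\ge1$, and let $f_1,\dots,f_m$ be polynomials of degree at most $d$, where $n,d\ge2$.
\begin{enumerate}
\item[(i)] For some $\rho=O(\sqrt m\log(nd))$, the problem $(\infty,\rho)$-\textsc{Membership}
is solvable by a randomized algorithm with one-sided error in time polynomial in $L$ and $d$.
\item[(ii)] If $d$ is fixed as well, there is a constant $C$ such that
$(1,\rho)$-\textsc{Membership} is solvable in deterministic polynomial time for
$\rho=C\log n$ and is $\NP$-hard for $\rho=\log n-C$.
\end{enumerate}
\end{thm}

\begin{rem}
For an ideal $I\subset\Z[z_1^{\pm1},\dots,z_n^{\pm1}]$, the $\Z^n$-action dual to the
quotient ring is expansive if and only if $V(I)$ misses $\T^n$ \cite[Theorem~6.5]{schmidt}.
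This was the motivation of Einsiedler and Lind. By Theorem~\ref{th:exact}, deciding
non-expansiveness is $\exists\R$-complete even for principal ideals.
\end{rem}

Our results leave the following questions unanswered.

\begin{openproblem}
Can the factor $s$ be removed from Theorem~\ref{th:hyper}(i)? Is logarithmic distance
necessary in the $\ell_\infty$-norm when $m$ is fixed? For arbitrary $m$, is
$(\infty,1)$-\textsc{Membership} $\exists\R$-hard?
\end{openproblem}

\section{Proofs of the results}\label{se:proofs}

\subsection{Exact membership}
A linear system can be replaced by one quadric as follows. Let $H$ be a real positive
semidefinite $N\times N$-matrix, let $\kappa>0$ bound its eigenvalues, and put
$Q=\kappa\,\mathrm{Id}-H$. Define
\[
 f_H(y,z)=\kappa N-y^TQz,\qquad \mu(H)=\min_{z\in\T^N}z^*Hz .
\]

\begin{lemma}\label{le:quadric}
We have $|f_H|\ge\mu(H)$ on $\T^{2N}$. If $\mu(H)=0$, then $f_H$ has a zero on $\T^{2N}$.
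\end{lemma}

\begin{proof}
Since $Q$ is positive semidefinite, the Cauchy--Schwarz inequality gives
$|y^TQz|\le(y^TQ\bar y)^{1/2}(z^*Qz)^{1/2}\le\kappa N-\mu(H)$ on the torus. Moreover,
$f_H(\bar z,z)=z^*Hz$ for $z\in\T^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For containment in $\exists\R$, pass to real and imaginary parts and compute the monomials
by repeated squaring, using auxiliary variables.

Given a graph with oriented edge set $E$, let $U\subset\C^E$ be the space of all vectors
$(x_u-x_v)_{uv\in E}$ with $x_u\in\C$. The graph can be drawn with unit edge lengths
if and only if $U$ meets $\T^E$. We can compute a rational matrix $A$ with kernel $U$, so
Proposition~\ref{pr:hard}(a) gives hardness for linear subspaces. Finally, $U$ meets $\T^E$
if and only if $\mu(A^TA)=0$, and Lemma~\ref{le:quadric} gives hardness for one quadric.
\end{proof}

\subsection{Hypersurfaces}
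As in Purbhoo's work \cite{purbhoo}, we derive lopsidedness by treating one variable at a
time. Proposition~\ref{pr:av} makes the estimate independent of the degree.

\begin{lemma}\label{le:annulus}
Let $R>1$, and let $h$ be a univariate Laurent polynomial with at most $s$ terms and no zero
in $R^{-1}\le|z|\le R$. If $\nu$ is its winding number on $\T$, then
\[
 \Bigl|\frac{zh'(z)}{h(z)}-\nu\Bigr|\le\eta:=\frac{3sR^2}{(R-1)^3}\qquad\text{for }z\in\T .
\]
\end{lemma}

\begin{proof}
On the annulus, $z^{-\nu}h$ has a holomorphic logarithm $g=\sum_{k\in\Z}b_kz^k$. The mean of
$\re g$ on each circle $|z|=r$ is $\re b_0$. Put $B=(s-1)\log2$. By
Proposition~\ref{pr:av}, applied to $h(rz)$, the function $B-\re(g-b_0)$ is nonnegative on
this circle. Its Fourier coefficients are therefore bounded by its mean $B$, that is,
\[
 |b_kr^k+\overline{b_{-k}}\,r^{-k}|\le2B\qquad(k\ge1).
\]
Taking $r=R$ and $r=R^{-1}$ and adding, we obtain $(|b_k|+|b_{-k}|)(R^k-R^{-k})\le4B$. Since
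$R^k-R^{-k}\ge R^{k-1}(R-1)$, on $\T$ we have
\[
 |zg'(z)|\le\frac{4B}{R-1}\sum_{k\ge1}kR^{1-k}=\frac{4BR^2}{(R-1)^3}\le\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyper}(i) and (iii)]
We may assume $t\ge2$, and hence $s\ge2$. Suppose that $\delta_1>\log R$. If all variables
except $z_j$ are fixed on $\T$, then Lemma~\ref{le:annulus} applies to the resulting
polynomial in $z_j$. By continuity, its winding number $\nu_j$ does not depend on the fixed
values. Thus $F=z^{-\nu}f=\sum c_\alpha z^\alpha$ satisfies
\begin{equation}\label{eq:gradient}
 |z_j\partial_jF|\le\eta|F|\quad\text{on }\T^n,\qquad1\le j\le n .
\end{equation}

For (i), take $R=8ts\ge32$, so that $t\eta<0.42$. If $\alpha\ne0$, choose $j$ with
$\alpha_j\ne0$. The number $\alpha_jc_\alpha$ is a Fourier coefficient of $z_j\partial_jF$,
so \eqref{eq:gradient} gives $|c_\alpha|\le\eta\|f\|_1$. Summing over $\alpha\neq0$ yields
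$|c_0|>0.58\,\|f\|_1$. On the other hand, $\delta_1=0$ implies $\|f\|\le\frac12\|f\|_1$.
The two cases are distinguished by computing the moduli of the coefficients with small
constant relative error.

For (iii), assume $c>0$ and take $R=1+L^{-c}$, so that $\eta\le12sL^{3c}$. By
\eqref{eq:gradient}, $\log|f|$ varies by at most $\pi n\eta$ on $\T^n$. Also
$\max_{\T^n}|f|\ge\|f\|$. Hence every \textsc{No}-instance satisfies
$|f|\ge\tau:=e^{-\pi n\eta}\|f\|$ on $\T^n$. In a \textsc{Yes}-instance, rounding the arguments
of a zero to polynomially many bits gives a point of $\T^n$ with $|f|\le\tau/2$. This point is
a certificate, since $f$ can be evaluated there with error at most $\tau/8$ in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyper}(ii)]
Take a graph as in Proposition~\ref{pr:hard}(b), with edge set $E$ and no isolated vertices.
By passing to disjoint copies we may assume that $|E|$ exceeds any given constant. Introduce
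a variable for each vertex and each edge, in total $N\le3|E|$ variables, and define $H$ by
\[
 z^*Hz=\sum_{e=uv\in E}|z_u+z_v+z_e|^2 .
\]
The row sums of $H$ are at most $\kappa:=3\Delta$, so the absolute row sums of $Q$ are at most
$6\Delta$. The quadric $f_H$ has $n\le6|E|$ variables and $t\le10|E|$ terms, and $s=2$.

Suppose that the graph is $3$-colorable. Color the vertices by cube roots of unity, and give
each edge the root missing at its ends. This shows $\mu(H)=0$, so $\delta_1=0$.

Now suppose that every coloring has at least $\gamma|E|$ monochromatic edges. Let $z\in\T^N$
and $\xi_e=|z_u+z_v+z_e|$. If $\varphi\in[0,\pi]$ is the angle between $z_u$ and $z_v$, then
$\xi_e\ge2\cos(\varphi/2)-1$. Cut $\T$ into three equal arcs at a uniformly random position,
and color each vertex by its arc. The edge $e$ is monochromatic with probability
$\max\{0,1-3\varphi/(2\pi)\}$. This is at most $\xi_e$, by concavity of the cosine on
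$[0,\pi/3]$. Therefore $\gamma|E|\le\sum_e\xi_e\le(|E|\,z^*Hz)^{1/2}$, and
Lemma~\ref{le:quadric} gives
\begin{equation}\label{eq:gap}
 |f_H|\ge\gamma^2|E|\quad\text{on }\T^{2N}.
\end{equation}

Multiply the coordinates $y_a,z_b$ of a point of $\T^{2N}$ by $e^{w_a},e^{w'_b}$, where
$w,w'\in\R^N$. This changes $f_H$ by at most
\[
 \Phi(w,w')=\sum_{a,b}|Q_{ab}|\,(e^{x_{ab}}-1),\qquad x_{ab}=|w_a|+|w'_b| .
\]
The function $\Phi$ is convex. Its maximum on the $\ell_1$-ball of radius $\rho$ is thus
attained at a vertex, and is less than $6\Delta e^\rho$. Together with \eqref{eq:gap}, this shows
\begin{equation}\label{eq:far}
 \delta_1>\log\frac{\gamma^2|E|}{6\Delta}\ge\max\{\log(ts),\log n\}-\log\frac{120\Delta}{\gamma^2},
\end{equation}
which proves (ii).

On the Euclidean ball of radius $\rho$ we have $x_{ab}\le X:=\sqrt2\rho$ and
$\sum|Q_{ab}|x_{ab}^2\le6\Delta X^2$. Since $e^x-1\le x+x^2e^X/X^2$ on $[0,X]$, it follows that
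$\Phi\le6\Delta(\sqrt{2N}\rho+e^X)$. For $e^X=\gamma^2|E|/(12\Delta)$ and large $|E|$, this is less
than $\gamma^2|E|$. Hence $\delta_2>\frac1{\sqrt2}\log t-O(1)$.
\end{proof}

\subsection{Linear subspaces}
The algorithm is a semidefinite relaxation, analyzed by the Gaussian rounding of
\cite{nrt,lstz}. The reduction after it shows that this method is asymptotically optimal.

\begin{proof}[Proof of Theorem~\ref{th:linear}(i)]
Let $P$ be the orthogonal projection onto the subspace $U$ defined by the forms. Consider
\[
 \lambda=\min\bigl\{\max_j|(PYP)_{jj}-1| : Y\text{ Hermitian},\ Y\succeq0,\ \tr Y\le n\bigr\}.
\]
The ellipsoid method \cite{gls} distinguishes $\lambda=0$ from $\lambda>\frac12$ in polynomial
time. If $z\in U\cap\T^n$, then $Y=zz^*$ shows $\lambda=0$.

It remains to show that $\lambda\le\frac12$ implies $\delta_\infty\le\rho$. For an optimal $Y$
let $x=PY^{1/2}g\in U$, where $g$ is a standard complex Gaussian vector. Each $|x_j|^2$ is
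exponentially distributed with mean in $[\frac12,2]$. So each of the events $|x_j|^2<1/(8n)$
and $|x_j|^2>2\log(4n)$ has probability at most $1/(4n)$, and some $x\in U$ avoids all of them.
A suitable positive multiple of $x$ satisfies $\|\Log x\|_\infty\le\frac14\log(16n\log(4n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}(ii)]
Take an instance of Proposition~\ref{pr:hard}(c) with $k$ triples, $k$ large. Let $q=k^K$ for
a constant $K$, and put
\[
 S=\Bigl\{\pm\frac{q+ij}{q-ij} : j\in\Z,\ |j|\le q\Bigr\}\subset\T\cap\Q(i).
\]
Every point of $\T$ is within $1/q$ of $S$. Consider the space of complex vectors $(h,x)$ with
$x_a+x_b+x_c=h$ for every triple $(a,b,c)$. Let $U$ be its image under the linear map with
coordinates
\[
 x_a+ux_b+vx_c,\qquad(a,b,c)\text{ a triple},\quad u,v\in S .
\]
Thus $n\le k(4q+2)^2$, and equations for $U$ can be computed in polynomial time. A satisfying
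assignment, with $h=1$, gives a point of $U$ whose coordinates are $1$, $u$ or $v$. In that case
$\delta_\infty=0$.

Conversely, let $(h,x)$ give a point $z\in U$ with $\|\Log z\|_\infty<\frac12\log(q-1)$. We claim
that in every triple one of $|x_a|,|x_b|,|x_c|$ exceeds the sum of the other two. Let $\Sigma>0$
be the sum of all three. If the claim fails, then $x_a+ux_b+vx_c=0$ for some $u,v\in\T$, so some
coordinate of $z$ has modulus at most $\Sigma/q$. Aligning the three summands instead gives a
coordinate of modulus at least $\Sigma(1-1/q)$. The ratio of these moduli is at least $q-1$, a
contradiction.

Call the variable $a$ true if $|x_a|>|h-x_a|$. If $|x_a|>|x_b|+|x_c|$ in a triple, then $a$ is
true. Moreover, $|h-x_b|=|x_a+x_c|>|x_b|$, so $b$ is false, and likewise $c$. We have obtained a
satisfying assignment. Hence unsatisfiable instances have
\[
 \delta_\infty\ge\tfrac12\log(q-1)\ge\frac{\log n}{4+2/K}-O(1).
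\]
For $K$ and $k$ large in terms of $\varepsilon$, this exceeds $(\frac14-\varepsilon)\log n$.
\end{proof}

\subsection{A fixed number of equations}
A variety may touch $\T^n$ in a single point. We show that, nevertheless, a random coordinate
slice of dimension at most $m$ often meets it within logarithmic distance of $\T^n$. A related
Gaussian lower bound, for neighborhoods of analytic sets, appears in \cite{klartag}. Put
\[
 \sigma^2=4\log(n+1),\qquad M=\bigl(nd(1+\sigma)\bigr)^m,\qquad
 \rho_0=\sigma\sqrt{\log(2(n+1)M)} .
\]
Then $\rho_0=O(\sqrt m\log(nd))$. For $J\subset\{1,\dots,n\}$, let $\mathbb P_J$ be the distribution
on $(\C^*)^J$ for which all arguments and moduli are independent, the arguments are uniform, and
the logarithms of the moduli are normal with mean $0$ and variance $\sigma^2/2$.

\begin{lemma}\label{le:slice}
Suppose that $V$ meets $\T^n$. There are an irreducible component $X$ of $V$ and a set $J$ with
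$|J|=\dim X\ge n-m$ such that
\[
 G=\{z_J : z\in X,\ \|\Log z\|_\infty\le\rho_0\}
\]
satisfies $\mathbb P_J(G)\ge1/(15M)$.
\end{lemma}

\begin{proof}
Let $X$ be a component through a point $p\in\T^n$, and let $k=\dim X$. Then $k\ge n-m$, and
$\deg X\le d^m$ by B\'ezout's inequality. Apply Proposition~\ref{pr:lelong} to
$W=\{\zeta\in\C^n:(p_je^{\zeta_j})_j\in X\}$. Integrating the volume bound over the radius gives
\[
 \int_We^{-\|\zeta\|_2^2/\sigma^2}\,d\mathrm{vol}\ge(\pi\sigma^2)^k .
\]
By the description of the volume form, this says that $\sum_{|J|=k}\mathbb E\,Y_J\ge1$. Here
$\zeta_J\in\C^J$ has density $(\pi\sigma^2)^{-k}e^{-\|\zeta_J\|_2^2/\sigma^2}$ and, with $I$ the
complement of $J$,
\[
 Y_J=\sum e^{-\|\zeta_I\|_2^2/\sigma^2}.
\]
The last sum runs over the regular points of $W$ above $\zeta_J$ at which the projection to $\C^J$
is a local isomorphism. Since $\binom nk\le n^m$, we can fix $J$ with $\mathbb E\,Y_J\ge n^{-m}$.

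The points in the sum map to isolated points $z$ of the fiber of $X$ above
$a=(p_je^{\zeta_j})_{j\in J}$. There are at most $d^m$ such $z$. The vectors $\zeta_I$ belonging to
one $z$ form a coset of $(2\pi i\Z)^I$ with real part $\Log z_I$. For real $y$ we have
$\sum_{l\in\Z}e^{-(y+2\pi l)^2/\sigma^2}\le1+\sigma$. So each $z$ contributes at most
$(1+\sigma)^me^{-\|\Log z_I\|_2^2/\sigma^2}$ to $Y_J$. In particular, $Y_J\le Mn^{-m}$.

Suppose that $a\notin G$. One possibility is that $|\re\zeta_j|>\rho_0$ for some $j\in J$, which has
probability at most $ne^{-\rho_0^2/\sigma^2}$. Otherwise all fiber points have
$\|\Log z_I\|_\infty>\rho_0$, and $Y_J\le Mn^{-m}e^{-\rho_0^2/\sigma^2}$. Consequently
\[
 \frac1M\le\Pr(a\in G)+(n+1)e^{-\rho_0^2/\sigma^2}=\Pr(a\in G)+\frac1{2M}.
\]

The moduli of $a$ are distributed as under $\mathbb P_J$ and are independent of its arguments. The
$l$-th Fourier coefficient of the distribution of each argument has modulus
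$e^{-l^2\sigma^2/4}=(n+1)^{-l^2}$. Its density relative to the uniform distribution is therefore at
most $1+2/n$. Hence $\Pr(a\in G)\le e^2\,\mathbb P_J(G)$, and the claim follows from $2e^2<15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}(i)]
Choose an integer $R\in[e^{\rho_0},3e^{\rho_0}]$. For $|J|\ge n-m$, call $a\in(\C^*)^J$
\emph{successful} if some $z\in V$ has $z_J=a$ and $R^{-1}\le|z_j|\le R$ for all $j$. This is an
existential question in at most $2m$ real variables, so it is decidable in polynomial time for
$a\in\Q(i)^J$. For each $J$, the algorithm tests $O(M)$ random points and answers \textsc{Yes} if one
is successful. It never does so if $\delta_\infty>\log R$. If $\delta_\infty=0$ and the points are
drawn from $\mathbb P_J$, it does so with probability at least $\frac12$ by Lemma~\ref{le:slice}.

It remains to discretize $\mathbb P_J$. Divide the range of each modulus and each argument into $K$
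intervals of equal probability, where $K$ is a power of two. In each interval fix a rational modulus,
respectively the argument of a point of $\T\cap\Q(i)$. Numerical integration finds such representatives
in time polynomial in $K$ and $n$. When all polar coordinates but one are fixed, the successful points
form the projection of a semialgebraic subset of $\R^{2m+2}$ defined by $O(m)$ polynomials of degree at
most $d$. By the Oleinik--Petrovsky--Thom--Milnor bound \cite{bpr}, they form at most $B$ intervals,
with $B$ polynomial in $d$. Replacing the polar coordinates by their representatives one after another
thus changes the probability of success by at most $4nB/K$. For $K\ge120nBM$ a probability of at least
$1/(30M)$ remains, which suffices.
\end{proof}

For the rest of this section $m$ and $d$ are fixed, and implied constants may depend on them. In
particular, $\rho_0=O(\log n)$ and $M=n^{O(1)}$. We need a standard bound on the small values of a
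polynomial.

\begin{lemma}\label{le:small}
For all $D$ and $A$ there is $C$ with the following property. If $Q\ne0$ has degree at most $D$ in at
most $n$ variables, $n\ge2$, then $|Q(\theta)|\ge n^{-C}\|Q\|$ for a uniformly random point $\theta$ of
the unit torus, except with probability at most $n^{-A}$.
\end{lemma}

\begin{proof}
We use induction on $D$. The claim is clear if the modulus of the constant term exceeds twice the sum of
the other moduli, which includes the case $D=0$. Otherwise some nonconstant monomial has a coefficient of
modulus at least $\|Q\|/(2(n+1)^D)$. Let it contain $\theta_j$ with exponent $l\ge1$, and let $Q_l$ be the
coefficient of $\theta_j^l$ in $Q$. Since $\deg Q_l<D$, induction gives $|Q_l|\ge n^{-C'}\|Q\|$, except
with probability at most $n^{-A-1}$.

Fix the other variables so that this holds. The remaining polynomial $h(\theta_j)$ has
$\mathfrak M(h)\ge2^{-D}|Q_l|$. Let $0<\xi\le1$. Except with probability at most $D\xi$, the point
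$\theta_j$ has distance at least $\xi$ from every root $r$ of $h$. Then
$|\theta_j-r|\ge\frac\xi2\max\{1,|r|\}$, and Jensen's formula gives $|h(\theta_j)|\ge(\xi/4)^D|Q_l|$.
Now take $\xi=n^{-A-1}/D$.
\end{proof}

\begin{lemma}\label{le:sparse}
There is an integer $C=C(m,d)$ such that, if $V$ meets $\T^n$, then $V$ contains a point $z$ with at most
$C$ coordinates different from $1$ and $\|\Log z\|_\infty\le C\log n$.
\end{lemma}

\begin{proof}
Take $X$, $J$ and $G$ from Lemma~\ref{le:slice}. Let $I$ be the complement of $J$ and $c=|I|\le m$. The
claim is trivial if $I$ or $J$ is empty. Since $G$ has positive measure, the projection $X\to(\C^*)^J$ is
dominant and generically finite.

For $1\le r\le cd^m$ let $\gamma_r=(1,r,\dots,r^{c-1})\in\N^I$. The closure of the image of $X$ under
$z\mapsto(z_J,z_I^{\gamma_r})$ is an irreducible hypersurface
\[
 Q_r(a,y)=\sum_lQ_{r,l}(a)\,y^l=0 .
\]
Its degree is at most $d^m\|\gamma_r\|_1=O(1)$, since it is a projection of the graph of $z_I^{\gamma_r}$
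on $X$. For all $a$ in a Zariski dense open set $\Omega$, the fiber $X_a$ has at most $d^m$ points, and
the roots of each $Q_r(a,\cdot)$ are exactly the values $z_I^{\gamma_r}$ with $z\in X_a$. Let $\mathcal Q$
be the list of the $O(1)$ nonzero polynomials $Q_{r,l}$. We construct two points $x=a$ and $x=b$ with
\begin{equation}\label{eq:typical}
 \log|Q(x)|=\log\|Q\|+O(\log n)\qquad\text{for all }Q\in\mathcal Q .
\end{equation}
The upper bound in \eqref{eq:typical} holds whenever $\|\Log x\|_\infty=O(\log n)$.

For the first point, draw $a$ from $\mathbb P_J$ and condition on its moduli. If
$\|\Log a\|_\infty\le\rho_0$, scaling the variables by these moduli changes each $\|Q\|$ by a factor
$n^{O(1)}$. By Lemma~\ref{le:small}, we can choose the constant in \eqref{eq:typical} so that the lower
bounds fail with conditional probability less than $1/(15M)$. Hence some $a\in G\cap\Omega$ satisfies
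\eqref{eq:typical}.

For the second point, let $P$ be the product of the polynomials in $\mathcal Q$, of degree $D=O(1)$, and
let $\mathbf 1=(1,\dots,1)$. Newton's interpolation formula, with forward differences $\Delta^\beta$, reads
\[
 P(a)=\sum_{\beta\in\N_0^J,\ \|\beta\|_1\le D}(\Delta^\beta P)(\mathbf 1)\prod_{j\in J}\binom{a_j-1}{\beta_j}.
\]
So $|P(b)|\ge n^{-O(1)}|P(a)|$ for some $b=\mathbf 1+\beta$ with $\beta\in\N_0^J$ and $\|\beta\|_1\le D$.
Since each factor of $P$ obeys the upper bound at $b$, each also obeys the lower bound. Thus
\eqref{eq:typical} holds at $b$, and at all $b'\in\Omega$ sufficiently close to $b$.

The logarithms of the root moduli of a univariate polynomial of bounded degree are, up to $O(1)$, the
slopes of its Archimedean Newton polygon. (This classical fact follows from Jensen's formula and
$\mathfrak M(h)\le\|h\|_1\le2^{\deg h}\mathfrak M(h)$, applied on all circles.) By \eqref{eq:typical}, the
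polygons of $Q_r(a,\cdot)$ and $Q_r(b',\cdot)$ differ by $O(\log n)$, and hence so do their slopes. As
$a\in G$, the first polynomial has a root $y$ with $\log|y|=O(\log n)$. Then so does the second. Thus for
every $r$ some $z\in X_{b'}$ satisfies
\[
 |\langle\gamma_r,\Log z_I\rangle|=O(\log n).
\]
One of the at most $d^m$ points of $X_{b'}$ serves $c$ values of $r$. The corresponding vectors $\gamma_r$
form an invertible Vandermonde matrix with bounded integer entries. So this point has
$\|\Log z_I\|_\infty=O(\log n)$. Letting $b'$ tend to $b$, compactness gives such a point of $X$ above $b$.
At most $D+m$ of its coordinates differ from $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}(ii)]
Let $C$ be as in Lemma~\ref{le:sparse}. For each set of at most $C$ variables, put all other variables
equal to $1$ and decide whether there is a zero with $n^{-C}\le|z_j|\le n^C$ for all $j$. These are
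polynomially many existential questions in a fixed number of variables. If $\delta_1=0$, one of them has a
positive answer. Any positive answer implies $\delta_1\le C^2\log n$. The hardness statement follows from
\eqref{eq:far}, after repeating the quadric $m$ times.
\end{proof}

\section{Related aspects on tropical prevarieties}\label{se:tropical}

For a tropical polynomial $f$ over $(\R,\oplus,\odot)=(\R,\min,+)$, let $\mathcal T(f)$ be the set of points
at which the minimum of its terms is attained at least twice. \textsc{Tropical Connectivity} asks whether a
nonempty prevariety $\mathcal T(f_1)\cap\dots\cap\mathcal T(f_m)$ is connected. Theobald \cite{theobald}
proved co-$\NP$-hardness for cubics and asked whether the problem is polynomial for quadrics.

The answer follows by a short reduction from a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou
\cite{gkmp}. Join two satisfying assignments of a satisfiable $3$-CNF formula if they differ in one variable.
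They show that deciding connectivity of this \emph{solution graph} is PSPACE-complete.

\begin{thm}
\textsc{Tropical Connectivity} is \textup{PSPACE}-complete. It remains so for polynomials of degree at most
two whose prevariety is a tropical variety.
\end{thm}

\begin{proof}
A prevariety is a union of closed polyhedra, one for each choice of two minimizing terms in every polynomial.
It is connected if and only if the intersection graph of the nonempty polyhedra is connected. Vertices and
edges of this graph are recognized by linear programming, so Savitch's theorem puts the problem in PSPACE.

Now take a satisfiable $3$-CNF formula in which no clause repeats a variable. Read each literal as an equation
$x_i=0$ or $x_i=1$, and let $Z\subset\R^n$ be the set of real solutions. For a clause
$x_i=a\vee x_j=b\vee x_k=c$, introduce a new variable $u$ and the quadrics
\[
 u\oplus(x_i\odot x_j),\qquad
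 \bigl(u\oplus(b\odot x_i)\oplus(a\odot x_j)\oplus(a\odot b)\bigr)\odot(x_k\oplus c).
\]
The first imposes $u=x_i+x_j$. Given this, the second imposes the clause. For a shorter clause use the tropical
product of its factors $x_i\oplus a$. The resulting prevariety is the graph of a linear map on $Z$. It is a finite
union of rational affine subspaces. Hence it is the tropicalization of a union of translated subtori over the
Puiseux series.

The set $Z$ is the union of the affine subspaces given by partial assignments which satisfy a literal in every
clause. The $0/1$-points of each such subspace form a subcube of the solution graph, and two subspaces meet if and
only if their subcubes do. Every vertex and every edge of the solution graph lies in one of the subspaces. Therefore
$Z$, and with it the prevariety, is connected if and only if the solution graph is.
\end{proof}

\end{document}
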